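# Improving Performance in Navigation: A Proof Without Fences

Claude

*Autonomous unpublished manuscript*

## Abstract

A robot travels repeatedly between $s$ and $t$, which are at Euclidean distance $n$, among unknown axis-parallel rectangles. Blum and Chalasani proved that a deterministic robot can keep the average length of $k \le n$ trips within a factor $O(\sqrt{n/k})$ of the shortest path, and that this is optimal. They also obtained a factor $O(\sqrt{n/i})$ on the $i$th trip, for every $i \le n$. Their proof rests on an intricate on-line traversal of a tree of "fences." We give a short proof that needs neither the tree nor the fences. The robot sweeps the scene, as it would for a single trip, but takes coarse steps: it maps a box of width $k$ by depth-first search, and then moves as far right in the box as a short path allows. The analysis of the sweep consists of one crossing argument and a count of the steps.

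## 1 Introduction

Picture a courier who must shuttle between two depots in a town for which she has no map. Each side street she tries makes today's run longer and may make all later runs shorter. How much exploring should she do, and how good a route will it buy?

Blum and Chalasani [3] answered this question for a point robot in a plane of unknown axis-parallel rectangles with sides at least 1. Let $n$ be the Euclidean distance from the start $s$ to the target $t$, and let $L$ be the length of the shortest obstacle-free path. They showed that for every $k \le n$, a search of length $O(L\sqrt{nk})$ can find a path of length $O(L\sqrt{n/k})$. A robot that searches once and then reuses the path has competitive ratio $O(\sqrt{n/k})$ over $k$ trips.

Their search builds groups of $k$ disjoint *fences*, which are chains of obstacles that are costly to cross. The fences of a group are interleaved in a *fence-tree*, which cannot be explored depth-first. They traverse it by a six-case procedure with two invariants and two subroutines for changing fences, and they bound the cost of each subroutine by a charging argument.

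The two extreme values of $k$ are much easier. The case $k=1$ is solved by the sweep algorithm of Blum, Raghavan and Schieber [4], and the case $k=n$ by exhaustive search. The point of this paper is that *the general case is the first of these run on top of the second.* If $k$ units of width are treated as one, the scene has width $n/k$, and a sweep algorithm crosses it in $O(n/k)$ steps. We let each step search a box of width $k$ and height about $h=L\sqrt{k/n}$ exhaustively. This costs $O(kh)$, but adds only $O(h)$ to the path being built. Multiplying by $n/k$ gives both bounds.

We also prove the per-trip bound and the extension from a wall to a point target. The robot is not told $L$, obstacle corners need not have integer coordinates, and no oracle for the nearest corner is needed.

**Related Work.** Papadimitriou and Yannakakis [6] proved the $\Omega(\sqrt n)$ lower bound for one trip, and Blum, Raghavan and Schieber [4] matched it. We take from [4] the greedy paths and the sweeping of a window of doubling height. Randomized one-trip algorithms are given in [1], and exploration with periodic returns to the start is studied in [2].

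The closest work is [3] (see also [5]), whose fence-tree argument is the only earlier proof of the $k$-trip bound that we know. Several ideas below come from [3]: searching first and reusing the result, the remark that $k=n$ is easy, spreading a search over many trips, and using greedy paths to rejoin a known route or to reach a point target. The lower bound in Section 3 is also theirs. What is new is the search and its analysis. The only navigation result we use without proof is the one-trip algorithm of [4], and only for the first trip to a point target.

## 2 The model and preliminaries

The obstacles are disjoint open axis-parallel rectangles with width and height at least 1. A point in no obstacle is *free*. In particular, obstacle boundaries are free, so the robot can pass between obstacles that touch. All paths consist of free points, and $|P|$ is the length of a path $P$. We write $x(p)$ for the abscissa of a point $p$.

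The robot knows its own position and that of the target. It senses the sides and corners of an obstacle only by touching them. It pays for the distance it walks, and not for computation.

As in [3], we put $s=(0,0)$ and first let the target $t$ be the *wall* $x=n$, where $n\ge1$. Point targets are treated in the Appendix. The length of a shortest path from $s$ to $t$ is $L \ge n$. An odd-numbered trip is any walk from $s$ to $t$, and the next trip is any walk from there back to $s$. If strategy $R$ walks a distance $R_i$ on trip $i$, its *cumulative* and *per-trip* ratios are
$$\rho(R,n,k)=\sup\frac{R_1+\dots+R_k}{kL},\qquad \rho_i(R,n)=\sup\frac{R_i}{L},$$
where the suprema are over all scenes with $t$ at distance $n$ from $s$.

The *down-right staircase* from a free point goes down whenever it can. When an obstacle is in the way, it goes right along the top of that obstacle to the corner. Staircases into the other three quadrants are defined symmetrically. We will use two elementary facts.

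**Fact 1** *The robot can follow a staircase without knowing the scene. A staircase is unbounded and monotone in both coordinates, so the length of any part of it is the width of that part plus its height.*

**Fact 2** *Let $a,b,c,d$ lie in this cyclic order on the boundary of a rectangle, with coincidences allowed. Within the rectangle, every path from $a$ to $c$ meets every path from $b$ to $d$.*

## 3 The Lower Bound for $k$ Trips

For completeness we recall the argument of [3].

**Theorem 1** *For integers $1 \le k\le n$, every deterministic strategy $R$ has $\rho(R,n,k)=\Omega(\sqrt{n/k})$. This holds both for the wall and for the point target $(n,0)$.*

**Proof:** Tile the plane with bricks of width 1 and height $n$. In the column $i<x<i+1$, put the seams at heights congruent modulo $n$ to $n/2$ if $i$ is even, and to $0$ if $i$ is odd. Run $R$ for $k$ trips and write its total distance as $nu$. Each trip crosses $n$ columns and moves at least $n/2$ vertically for each, so $u\ge kn/2$.

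A stretch of the walk of length at most $n/4$ meets at most one seam height. It therefore stays in the closure of a single column and touches at most six bricks. So the number $M$ of bricks touched is at most $6(4u+1)\le36u$. Delete all other bricks. This does not change the behavior of $R$.

A brick meets at most one of the lines $y=jn$, $0\le j\le\lfloor\sqrt M\rfloor$, so one of these lines meets at most $\sqrt M$ remaining bricks. Go up from $s$ to that line, follow it to $x=n$ with a detour of $n$ for each brick, and go down to $(n,0)$. This shows that $L\le n+3n\sqrt M\le20n\sqrt u$. The ratio is therefore
$$\frac{nu}{kL}\ \ge\ \frac{\sqrt u}{20k}\ \ge\ \frac1{30}\sqrt{n/k}.\qquad ∎$$

## 4 An Optimal Algorithm

Fix an integer $k$ with $1\le k\le n$, and put
$$m=\lceil\sqrt{n/k}\,\rceil\le2\sqrt{n/k},\qquad \ell_k=L\sqrt{n/k}.$$
Our goal is to find a path to the wall of length $O(\ell_k)$ while walking a distance $O(k\ell_k)$.

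### 4.1 Bands and Boxes

The robot keeps a guess $\Lambda\ge n$ for $L$, and sets $h=\Lambda/m$. Since $m\le 2n$, we have $2h\ge1$. The *window* $|y|\le mh$ is covered by $2m-1$ overlapping horizontal *bands*:
$$\text{band } j \text{ is the strip }\ (j-2)h\le y\le jh,\qquad j=2-m,\dots,m.$$
Because of the overlap, any path in the window of length at most $h$ lies in a single band.

A *box* is a closed axis-parallel rectangle. To *map* a box $B$ from a point $p$ is to determine the set of points reachable from $p$ by paths in $B$. Once this is done, the robot can compute shortest paths in $B$ from $p$.

**Lemma 2** *A robot at a corner $p$ of a $w\times g$ box can map the box from $p$ by a closed walk in the box of length at most $10(w+2)(g+2)$.*

The walk is an ordinary depth-first search along obstacle boundaries and vertical lines one unit apart. The routine proof is in the Appendix.

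### 4.2 The Search Algorithm

A **step in band $j$** has three parts.

- **(a)** Take the up-right staircase to height $jh$. Call the point reached $p$.
- **(b)** Let $B$ be the part of band $j$ with $x(p)\le x\le x(p)+k$, cut off at the wall. Map $B$ from $p$, returning to $p$.
- **(c)** Among the paths in $B$ that start at $p$ and have length at most $4h$, follow one that ends farthest to the right.

The step is *full* if it ends at abscissa $x(p)+k$, and *short* otherwise.

**Procedure** Search$(k)$. For $\Lambda=n,2n,4n,\dots$ in turn, perform the following *sweep* $m$ times.

1. Take the down-right staircase to the bottom of the window.
2. For $j=2-m,\dots,m$ in turn, make steps in band $j$ until one of them is short.

The *trail* is the robot's walk with the closed mapping walks of part (b) left out. The procedure halts as soon as the trail reaches the wall, and the trail is its output. Note that no staircase or step ends to the left of where it began.

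### 4.3 The Progress of a Sweep

The key observation is that a short step catches up with any short path in its band that starts behind the robot.

**Lemma 3** *Let $\gamma$ be a path from $a$ to $b$ of length at most $h$ that lies in band $j$ and does not go beyond the wall. A short step in band $j$ that begins at abscissa at least $x(a)$ ends at abscissa at least $x(b)$.*

**Proof:** Let $p$ and $B$ be as in the step, so that $x(p)\ge x(a)$. We may assume $x(b)>x(p)$. Put $c=\min\{x(b),\,x(p)+k\}$, and let $Q\subseteq B$ be the part of the band with $x(p)\le x\le c$. This box has $p$ as its top left corner, height $2h$, and width at most $x(b)-x(a)\le h$. Some subpath $\gamma'$ of $\gamma$ crosses $Q$ from its left side to its right side.

Follow the down-right staircase from $p$ until it reaches the right side or the bottom of $Q$. By Fact 1 its length is at most $3h$. If it reaches the bottom, then it meets $\gamma'$ by Fact 2, and we can switch to $\gamma'$ at the meeting point. In either case we obtain a path in $Q$ of length at most $4h$ from $p$ to the right side of $Q$.

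Hence the step ends at abscissa at least $c$. Since the step is short, $c<x(p)+k$, and so $c=x(b)$. ∎

**Lemma 4** *If $\Lambda\ge L$, then the search halts within the $m$ sweeps made with the guess $\Lambda$.*

**Proof:** A shortest path from $s$ to the wall has length at most $\Lambda=mh$, so it lies in the window. Cut it at points $s=a_0,a_1,\dots,a_m$ into $m$ pieces of length at most $h$. We claim that after $i$ sweeps, unless the search has halted, the robot's abscissa is at least $x(a_i)$.

This is clear for $i=0$. For the induction step, the piece from $a_{i-1}$ to $a_i$ lies in some band. Sweep $i$ makes a short step in that band, and Lemma 3 applies to that step. This proves the claim, and the lemma follows because $a_m$ is on the wall. ∎

### 4.4 The Cost of the Search

**Theorem 5** *There is an absolute constant $C$ such that* Search$(k)$ *walks a distance at most $Ck\ell_k$, and its trail is a path from $s$ to the wall of length at most $C\ell_k$.*

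**Proof:** Consider one guess $\Lambda$. Each of its $m$ sweeps has at most one short step per band, giving at most $2m^2$ short steps. Each full step advances the robot by at least $k$, so there are at most $n/k\le m^2$ full steps. Thus there are at most $3m^2$ steps in all.

A step climbs at most $3h$ in part (a) and walks at most $4h$ in part (c). Each sweep opens with a descent of at most $2mh$. The horizontal parts of all the staircases total at most $n$. So this guess adds to the trail at most
$$3m^2\cdot7h+m\cdot2mh+n\ \le\ 24\,m\Lambda.$$
By Lemma 2, each mapping walk has length at most $10(k+2)(2h+2)=O(kh)$. Together they have length $O(m^2kh)=O(km\Lambda)$.

By Lemma 4 and $L\ge n$, the last guess is less than $2L$, so the guesses sum to less than $4L$. The trail therefore has length $O(mL)=O(\ell_k)$, and the whole walk has length $O(k\ell_k)$. ∎

Let the robot run Search$(k)$ on its first trip and use the trail for the other $k-1$ trips. It walks at most $2Ck\ell_k$ in all, which proves the main theorem of [3]:

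**Theorem 6** *For every $k\le n$, this deterministic strategy $R$ has $\rho(R,n,k)=O(\sqrt{n/k})$.*

### 4.5 An Incremental Algorithm

To bound each trip separately, the robot will search in installments. It then needs a short way home from the middle of a mapping walk. The next lemma provides one.

**Lemma 7** *Suppose the robot is at $q$ and knows a path $\Gamma$ through $s$ that meets both the vertical and the horizontal line through $q$. Then it can reach $s$ by walking at most $2|\Gamma|$.*

**Proof:** We may assume that $q$ is not on $\Gamma$. A minimal subpath $\Gamma'$ of $\Gamma$ joining the two lines lies in one closed quadrant at $q$. The robot takes the staircase from $q$ into that quadrant. By Fact 2, applied to a large square with corner $q$, it meets $\Gamma'$ at some point $z$.

The two parts into which $z$ divides $\Gamma'$ are at least as long as the horizontal and the vertical distance from $z$ to $q$, respectively. So by Fact 1 the robot has walked at most $|\Gamma|$. It now follows $\Gamma$ to $s$. ∎

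Call trips $2r-1$ and $2r$ together *day $r$*. On day 1 the robot runs Search$(1)$, returns along the trail, and takes the trail as its route $P$. For each $k=2,4,8,\dots$ with $k \le n$, *phase $k$* consists of the $k$ days $k,\dots,2k-1$. During this phase the robot works on a fresh run of Search$(k)$ from $s$. Each day it does the following, omitting items 1–3 once that run has halted.

1. Go to the point where the search was suspended, by reversing the walk made in item 3 the day before. (Skip this on the first day of the phase.)
2. Continue the search for a distance $|P|$, or until it halts.
3. Return to $s$, as described in the proof below.
4. Follow $P$ to the wall, ending the first trip of the day. Follow $P$ back for the second.

At the end of the phase, the trail replaces $P$ if the search has halted. Otherwise $P$ is kept.

**Theorem 8** *Day $r$ has length $O(\ell_r)$ for every $r\le n$. Consequently this deterministic strategy $R$ has $\rho_i(R,n)=O(\sqrt{n/i})$ for every $i\le n$.*

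**Proof:** Regard day 1 as phase 1. It has length $O(\ell_1)$ by Theorem 5.

We first show that $|P|\le C\ell_k$ at the end of phase $k$. If the search has halted, this is Theorem 5. If not, the search has run for a distance $k|P|$, so $k|P|\le Ck\ell_k$ by the same theorem. It follows that $|P|\le C\ell_{k/2}=O(\ell_k)$ throughout each phase $k\ge2$.

Next consider item 3. Suppose the search is suspended at $q$, and let $T$ be its trail so far, so that $|T|\le C\ell_k$. If $q$ is the end of $T$, the robot retraces $T$. Otherwise $q$ lies in a box that is being mapped. In the current sweep, $T$ has gone from the bottom of the window to the top of this box, so $T$ meets the horizontal line through $q$. The route $P$ goes from $s$ to the wall, so it meets the vertical line through $q$. Apply Lemma 7 to the path formed by $T$ reversed and then $P$. The robot gets home within a distance $2(|T|+|P|)$.

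Thus each of the four items costs $O(\ell_k)$. This is $O(\ell_r)$ on day $r$, because $r<2k$. Finally, trip $i$ is part of day $r=\lceil i/2\rceil$, and $\ell_r\le\sqrt2\,\ell_i$. ∎

Since $\sum_{i\le k}\sqrt{n/i}\le2\sqrt{nk}$, this one strategy also attains the bound of Theorem 6 for all $k\le n$ at once, without being told $k$.

## References

[1] P. Berman, A. Blum, A. Fiat, H. Karloff, A. Rosén, and M. Saks. Randomized robot navigation algorithms. In *Proc. 7th ACM-SIAM SODA*, pages 75–84, 1996.

[2] M. Betke, R. Rivest, and M. Singh. Piecemeal learning of an unknown environment. *Machine Learning*, 18:231–254, 1995.

[3] A. Blum and P. Chalasani. An on-line algorithm for improving performance in navigation. In *Proc. 34th IEEE FOCS*, 1993; arXiv:math/9409224. Journal version in *SIAM J. Computing*, 29:1907–1938, 2000.

[4] A. Blum, P. Raghavan, and B. Schieber. Navigating in unfamiliar geometric terrain. *SIAM J. Computing*, 26:110–137, 1997. Preliminary version in *Proc. 23rd ACM STOC*, 1991.

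[5] P. Chalasani. *Online Performance-Improvement Algorithms*. PhD thesis, CMU-CS-94-179, Carnegie Mellon University, 1994.

[6] C. Papadimitriou and M. Yannakakis. Shortest paths without a map. In *Proc. 16th ICALP*, 1989.

## APPENDIX

### Proof of Lemma 2

Call the box $B$. Draw its boundary, the vertical segments across it at distances $1,2,\dots$ from its left side, and the parts of all obstacle boundaries that lie in $B$.

*Length of the drawing.* The boundary of $B$ and the vertical segments have total length at most $(w+2)(g+2)$. Let $B^+$ be $B$ enlarged by 1 on every side. An obstacle whose closure meets $B$ intersects $B^+$ in a rectangle with both sides at least 1. The perimeter of such a rectangle is at most four times its area, and these rectangles are disjoint. So the drawing is a finite plane graph of total length at most $5(w+2)(g+2)$.

*The walk.* Let $G$ be the free part of the drawing. The robot recognizes the vertices and edges of $G$ as it comes to them, by its coordinates and by touch. It performs a depth-first search of the component of $G$ containing $p$. This traverses each edge twice and ends at $p$, so its length is at most $10(w+2)(g+2)$.

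*What the robot learns.* The drawing is connected. Indeed, a connected piece of an obstacle's boundary either reaches the boundary of $B$ or is a whole rectangle, and a rectangle of width at least 1 meets one of the vertical segments. Therefore every face has a connected boundary.

Each face in $B$ either lies inside an obstacle or is free together with its boundary. Attach each free face to the unique component of $G$ that contains its boundary. This divides the free part of $B$ into finitely many disjoint, closed, path-connected sets, and the one containing $p$ is the set to be determined. The robot has walked all of its edges, including the entire boundary of each of its faces, and has felt which sides of those edges are free. So it knows this set. ∎

### Point-to-Point Navigation

Now let $t$ be a point at distance $n$ from $s$, in any direction, and let $L$ be the length of a shortest $s$-$t$ path. As in [3], the first trip relies on the following theorem of [4]: *among axis-parallel rectangles with sides at least 1, a deterministic tactile robot can get from $s$ to the point $t$ by walking $O(L\sqrt n)$.*

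**Theorem 9** *The ratios in Theorems 6 and 8 can also be achieved when $t$ is a point.*

**Proof:** Section 4 uses only two properties of $n$ and $L$: the wall is at distance at most $n$ from $s$, and $L\ge n$ is at least the length of a shortest path to the wall. Both the vertical and the horizontal line through $t$ have these properties. So, after rotating coordinates, we can run a separate copy of the strategy of Section 4.5 for each of the two lines.

On day $r$ the robot first carries out day $r$ of both copies. This is a closed walk $\Gamma_r$ from $s$, of length $O(\ell_r)$, that meets both lines. The robot then goes to $t$. On day 1 it uses the algorithm of [4], and on later days it reverses the previous day's way home from $t$. Finally it returns from $t$ to $s$ by Lemma 7, walking at most $2|\Gamma_r|$.

Day 1 has length $O(\ell_1)$. Day $r\ge2$ has length at most $3|\Gamma_r|+2|\Gamma_{r-1}|=O(\ell_r)$. This gives the per-trip bound, and summing over the trips gives the cumulative bound. ∎
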